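\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Waves Invading the Rest State in Polyatomic FPUT Lattices]{Traveling Waves Invading the Rest State in Polyatomic Fermi-Pasta-Ulam-Tsingou Lattices with Arbitrary Mass Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a polyatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice, the masses and spring forces repeat periodically along an infinite chain. Monatomic lattices carry solitary waves at supersonic speeds. For longer periods, waves with a localized core have been constructed near various limiting cases, and they are allowed a ripple on both sides of the core. We prove an existence theorem with no small parameter. For any period, any masses, a broad class of forces, and every speed above the largest group velocity, there is a nonzero bounded traveling wave that moves into particles at rest. For dimers this covers every mass ratio and every supersonic speed. The wave is either a solitary wave or a steady front, whose wake never becomes small. We show that generic diatomic lattices carry fronts, even though they are conservative and their forces are strictly convex. The existence theorem includes Toda, Morse, Lennard-Jones and Hertzian chains. Its proof combines a universal bound on traveling waves, a degree argument for a damped and forced problem, and a decay estimate that survives the removal of the damping.
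\end{abstract}

\maketitle

\section{Introduction}

\subsection{The polyatomic FPUT lattice}
Let $u_j$ be the displacement of the $j$th particle of a chain, $m_j>0$ its mass, and $F_j$ the force of the spring to its right. We assume that $m_{j+N}=m_j$ and $F_{j+N}=F_j$ for some $N\ge1$. The equations of motion are
\begin{equation}\label{newton}
m_j\ddot u_j=F_j(u_{j+1}-u_j)-F_{j-1}(u_j-u_{j-1}),\qquad j\in\Z.
\end{equation}
The lattice is monatomic if $N=1$ and a dimer if $N=2$. The \emph{diatomic} lattice is the dimer with masses $1$ and $m$ and identical springs.

A traveling wave of speed $c>0$ has the form $u_j(t)=U_j(j-ct)$ with $U_{j+N}=U_j\in C^2(\R)$. We describe it by the $\R^N$-valued profiles $p$ and $W$, where
\[
p_j(x):=U_{j+1}(x+1)-U_j(x),\qquad W_j:=U_j'.
\]
The wave is \emph{bounded} if $p$ and $W$ are bounded, and \emph{nonzero} if $(p,W)\not\equiv0$. It is \emph{at rest ahead} if $(p,W)\to0$ as $x\to+\infty$. A nonzero bounded wave that is at rest ahead is a \emph{solitary wave} if $(p,W)\to0$ as $x\to-\infty$ as well. Otherwise we call it a \emph{front}.

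\subsection{Parameter regimes}
Friesecke and Wattis \cite{FW} constructed monatomic solitary waves without any smallness assumption, and Friesecke and Pego \cite{FP} described those of nearly sonic speed. In a dimer, a supersonic pulse resonates with the optical band, and this obstructs both arguments.

The rigorous theory has therefore turned to nanopterons and micropterons, which consist of a localized core and a small periodic ripple. For the diatomic lattice with $F(r)=r+r^2$, they were obtained by Faver and Wright \cite{FaW} in the long wave limit, by Hoffman and Wright \cite{HW} in the small mass limit, and by Faver and Hupkes \cite{FH20} in the equal mass limit. See \cite{Fav,FH23,DS} for further long wave results, and \cite{Qin} for periodic waves. The region between the three limits was explored numerically in \cite{FH21}. Asymptotics and numerics indicate that the ripple vanishes only for exceptional parameters \cite{VSWP,LP,FH21}, while simulated pulses otherwise radiate and slowly decay \cite{GSWW}.

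Each of these core-and-ripple constructions needs a small parameter. Moreover, a nonzero ripple extends ahead of the core, so such a wave does not describe a signal entering an undisturbed chain. We ask whether a heterogeneous lattice can transmit any wave of permanent form into the rest state, at a prescribed mass ratio and speed.

\subsection{Main result for the diatomic lattice}
For the lattice of \cite{FaW,HW,FH20}, the answer is positive at every supersonic speed.

\begin{theorem}\label{informal}
Consider the diatomic lattice with $F(r)=r+r^2$. For every $m>0$ and every $c$ above the speed of sound $\sqrt{2/(1+m)}$, there is a nonzero bounded traveling wave of speed $c$ that decays exponentially as $x\to+\infty$. Either it is an exponentially localized solitary wave, or it is a front. In the second case $\limsup_{x\to-\infty}|p(x)|>0$, and every particle is displaced without bound as $t\to\infty$.
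\end{theorem}

This is a special case of Theorem \ref{main}, which allows any period and needs little more than continuity of the forces. Theorem \ref{hertz} treats granular chains without precompression. Theorem \ref{generic} shows that the second alternative does occur. For every $m\ne1$ and every supersonic $c$, the wave is a front for a generic smooth perturbation of the force $r+r^2$. Heuristically, the leading pulse loses energy to the optical band, and the wake supplies exactly what is lost.

Fronts between constant states are known in monatomic chains. Herrmann and Rademacher \cite{HR} showed that, in the absence of damping, they require a force with a turning point. For strictly convex forces, Herrmann, James and Matthies \cite{HJM} constructed fronts under strong damping; see also \cite{AP}. Fronts with oscillatory wakes have been computed explicitly for piecewise linear forces \cite{GVT}. Molinari and Daraio \cite{MD} reported quasisteady shocks without dissipation in periodic granular chains, using continuum models, simulations and experiments. The closest rigorous picture that we know is local and finite dimensional: it is the confinement of orbits near a Hamiltonian $0^2i\omega$ resonance, due to J\'ez\'equel, Bernard and Lombardi \cite{JBL}. We are not aware of an earlier existence theorem for waves at rest ahead in \eqref{newton} that holds for arbitrary mass ratios.

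We do not determine the fine structure of the wake or the stability of the waves. Nor do we decide which alternative holds for the exact force $r+r^2$ at a given pair $(m,c)$.

\subsection{The method}
Instead of perturbing a known wave, we add a viscosity $\nu$ and a localized forcing of strength $h$ to the traveling wave equations, and pose them with a long period $L$. Conservation of momentum yields a bound on all solutions and on $h$. The Leray-Schauder degree then provides a solution that has a prescribed size $\delta$ far from the forcing. We let $L\to\infty$ and then $\nu\to0$.

The danger in the last limit is that nothing but a small ripple survives. This is excluded by the sign of the energy flux in the moving frame. It is nonpositive on our solutions, and positive on every resonant linear wave.

Several ingredients have well-known ancestors. Viscous profiles and their Lyapunov functions are classical in shock theory \cite{Smo}. The use of a priori bounds and a large forcing to compute a degree comes from superlinear elliptic problems \cite{dFLN}. Our decay estimate combines weighted energy estimates, as in \cite{MM,Miz}, with positivity on the resonant set in the spirit of Mourre \cite{Mou}. The genericity proof uses Smale's theorem \cite{Sma}, in a degenerate setting like that of Henry \cite{Hen}.

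\subsection{Remarks on notation}
We write $(S^df)(x):=f(x+d)$, $S:=S^1$, and $V_j(r):=\int_0^rF_j$. Indices are read modulo $N$, and $\sum_j$ runs over one period. A bar denotes the average over $j$, as in $\bar m$. We let $F(p)$ be the vector with entries $F_j(p_j)$. Vectors carry the Euclidean norm $|\cdot|$, and $\|\cdot\|$ is the norm of $L^2(\R)$. Constants $C$ may depend on the lattice and on $c$, but never on $\nu$, $h$, $L$ or the solution.

\subsection{Outline of the remainder of the paper}
Section \ref{sec:hyp} lists the hypotheses and states the theorems. Section \ref{sec:damped} proves the universal bound, and Section \ref{sec:rest} proves the decay estimate. Section \ref{sec:fixed} constructs the waves. Section \ref{sec:verify} checks the hypotheses and treats granular chains. Section \ref{sec:generic} shows that generic diatomic lattices carry fronts. The appendix analyzes the dispersion relation of dimers.

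\section{The Traveling Wave Problem for Arbitrary Periodic Lattices}\label{sec:hyp}

We orient the springs so that they harden for $r>0$. The substitution $u\mapsto-u$ converts springs that harden under compression to this form.

\begin{hypothesis}\label{H1}
Each $F_j\colon\R\to\R$ is continuous and bounded below, and $F_j(r)/r\to\infty$ as $r\to+\infty$.
\end{hypothesis}

The next hypothesis concerns the linearized lattice. Suppose that $F_j(0)=0$ and that $\kappa_j:=F_j'(0)$ exists and is positive. Put $M:=\operatorname{diag}(m_j)$ and $K:=\operatorname{diag}(\kappa_j)$, and define
\[
(Tf)_j:=S^{-1}f_{j-1},\qquad B:=I-T,\qquad \Theta:=M^{-1/2}BK^{1/2}.
\]
These are Fourier multipliers. We denote their symbols by $T(k)$, $B(k)$ and $\Theta(k)$, so that $(T(k)f)_j=e^{-ik}f_{j-1}$. The singular values $\omega_1(k)\le\dots\le\omega_N(k)$ of $\Theta(k)$ are the frequencies of linear waves with wavenumber $k$. The largest group velocity and the speed of sound are
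\[
c_*:=\max_n\operatorname{Lip}(\omega_n),\qquad c_s:=\Big(\bar m\cdot\frac1N\sum_j\kappa_j^{-1}\Big)^{-1/2}.
\]

\begin{hypothesis}\label{H2}
Each $F_j$ vanishes at $0$ and is differentiable there with $\kappa_j>0$, and $c>c_*$.
\end{hypothesis}

Call $p\in\R^N$ a \emph{Hugoniot state} if
\begin{equation}\label{RH}
F_j(p_j)=c^2\bar m\,\bar p\qquad\text{for all }j.
\end{equation}
These are the uniform states that conservation of mass and momentum allows behind a shock of speed $c$ entering the rest state. The last hypothesis is an entropy condition for such shocks.

\begin{hypothesis}\label{H3}
Every Hugoniot state satisfies $\sum_j\big(V_j(p_j)-\tfrac12p_jF_j(p_j)\big)\le0$.
\end{hypothesis}

Here is our central result.

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}. There is $\delta>0$ with the following properties.
\begin{enumerate}
\item[(i)] There is a bounded traveling wave of speed $c$ such that $|p(0)|=\delta$ and $(p,W)$ decays exponentially as $x\to+\infty$.
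\item[(ii)] Every nonzero bounded wave of speed $c$ that is at rest ahead is either a solitary wave that decays exponentially at both ends, or a front with $\limsup_{x\to-\infty}|p(x)|\ge\delta$.
\item[(iii)] If $F_j(r)>\kappa_jr$ for all $r\neq0$ and all $j$, then in every front of speed $c$ each particle satisfies $u_j(t)\to-\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The hypotheses are easy to check. Let $\U$ be the set of $G\in C^\infty(\R)$ that are supported in $[0,1]$ and satisfy $\|G''\|_\infty<1$. We give $\U$ the $C^\infty$ topology. It is an open subset of a Fr\'echet space, and hence a Baire space.

\begin{proposition}\label{verify}
We always have $c_s\le c_*$, and $c_s=c_*$ if $N\le2$. Hypothesis \ref{H3} holds for every $c>c_s$ in each of the following cases.
\begin{enumerate}
\item[(a)] Each $F_j$ is convex on $[0,\infty)$, and $\kappa_jr\le F_j(r)\le0$ for $r\le0$.
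\item[(b)] The lattice is diatomic, with force $F(r)=r+r^2+G(r)$ for some $G\in\U$.
\end{enumerate}
\end{proposition}

Theorem \ref{informal} follows by taking $G=0$. Case (a) includes every convex nondecreasing force, in particular the Toda force $e^r-1$ and the precompressed Hertz force. It also includes the Morse force $e^{2r}-e^r$. Lennard-Jones forces are treated in Remark \ref{LJ}. Forces that are unbounded below, such as $r+r^3$, are not covered, and for $N\ge3$ we make no claim about speeds in $(c_s,c_*]$.

Without precompression a granular chain has no linear waves, and every positive speed is allowed.

\begin{theorem}\label{hertz}
Let $F_j(r)=b_j\max\{r,0\}^s$ with $b_j>0$ and $s>1$. Then parts (i) and (ii) of Theorem \ref{main} hold for any period, any masses and every $c>0$.
\end{theorem}

Finally, fronts are the typical outcome in diatomic lattices.

\begin{theorem}\label{generic}
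Consider the diatomic lattice with force $r+r^2+G(r)$, where $G\in\U$.
\begin{enumerate}
\item[(i)] Fix $m\ne1$ and $c>c_s$. For $G$ in a residual subset of $\U$, the lattice has a front of speed $c$ and no solitary wave of that speed.
\item[(ii)] For $G$ in a residual subset of $\U$, the same conclusion holds for a residual set of pairs $(m,c)$ with $c>c_s$.
\end{enumerate}
\end{theorem}

\section{The Damped and Forced Problem}\label{sec:damped}

\subsection{The equations and their energy}
Let $\nu,h\ge0$, and let $g\colon\R\to[0,1]$ be continuous. Define the stresses
\[
\sigma_j:=F_j(p_j)-\nu p_j'+hg,
\]
and consider the system
\begin{align}
c^2m_jW_j'&=\sigma_j-S^{-1}\sigma_{j-1},\label{A}\\
c^2\sum_jm_jW_j(x)&=\sum_j\int_{x-1}^x\sigma_j.\label{B}
\end{align}
By a \emph{solution} we mean a function $U\in C^2(\R,\R^N)$ that satisfies these equations and has $p$ and $W$ bounded.

For $\nu=h=0$, \eqref{A} is the traveling wave equation. The derivative of \eqref{B} is the sum of the equations \eqref{A}, so \eqref{B} only fixes a constant of integration. In particular, it holds for every traveling wave that is at rest ahead. The definition of $p$ gives
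\begin{equation}\label{kin}
p_j'=SW_{j+1}-W_j,\qquad \int_x^{x+N}W_j=\sum_{i=0}^{N-1}p_{j+i}(x+i).
\end{equation}

The energy flux in the moving frame is measured by
\[
E(x):=\sum_j\Big(\frac{c^2m_j}2W_j(x)^2+V_j(p_j(x))-\int_{x-1}^x\sigma_j\,SW_{j+1}\Big).
\]
We differentiate, use \eqref{A} and \eqref{kin}, and shift the index in the sum of the terms $W_jS^{-1}\sigma_{j-1}$. This gives
\begin{equation}\label{Eprime}
E'=\sum_j\big(F_j(p_j)-\sigma_j\big)p_j'=\nu|p'|^2-hg\sum_jp_j'.
\end{equation}

Suppose that $h=0$ and that $p$ is constant. Then each $W_j'$ is constant, and it vanishes because $W_j$ is bounded. So all the $\sigma_j$ agree. By \eqref{kin}, $W_j=\bar p$, and \eqref{B} becomes \eqref{RH}. Thus $p$ is a Hugoniot state, and Hypothesis \ref{H3} gives
\begin{equation}\label{Econst}
E=\sum_j\big(V_j(p_j)-\tfrac12p_jF_j(p_j)\big)\le0.
\end{equation}

\subsection{A universal bound}
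Write $\|f\|_{\mathrm u}:=\sup_x\int_x^{x+1}|f|$. By Hypothesis \ref{H1}, the forces have a common minorant $\Phi$ that is bounded below and superlinear at $+\infty$.

\begin{proposition}\label{bound}
There are $\nu_1\in(0,1]$ and $C_0>0$, depending only on $c$, the masses and $\Phi$, such that every solution with $0\le\nu\le\nu_1$ satisfies
\[
\|p\|_\infty+\|W\|_\infty+\|F(p)\|_{\mathrm u}+\|hg\|_{\mathrm u}\le C_0.
\]
\end{proposition}

\begin{proof}
Integrate \eqref{B} over $[x,x+N]$ and use \eqref{kin}. We obtain
\[
c^2\sum_jm_j\sum_{i=0}^{N-1}p_{j+i}(x+i)=\sum_j\int_\R J(y-x)\sigma_j(y)\,dy,\qquad J:=\mathbf 1_{[0,N]}*\mathbf 1_{[-1,0]}.
\]
The point of this identity is that the coefficients on both sides are nonnegative. Multiply it by $\psi(x):=e^{-|x-x_0|}$ and integrate. Put $b:=J*\psi$ and $a_j(x):=c^2\sum_{i=0}^{N-1}m_{j-i}\psi(x-i)$. After integrating the viscous term by parts, we have
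\begin{equation}\label{tested}
\sum_j\int\Big(bF_j(p_j)-(a_j-\nu b')p_j\Big)+Nh\int bg=0.
\end{equation}
The functions $b$ and $a_j$ are bounded above and below by positive multiples of $\psi$, and $|b'|\le b$. For small $\nu_1$, the function $a_j-\nu b'$ is therefore also comparable to $\psi$. It follows that
\[
bF_j(r)-(a_j-\nu b')r\ge C^{-1}\psi\,\big(|F_j(r)|+|r|\big)-C\psi\qquad\text{for all }r\in\R.
\]
For $r\le0$ this uses the lower bound on $F_j$, and for $r\ge0$ it uses superlinearity. Since $x_0$ is arbitrary, \eqref{tested} bounds $\|F(p)\|_{\mathrm u}$, $\|p\|_{\mathrm u}$ and $\|hg\|_{\mathrm u}$.

Now let $Y_j:=c^2m_jW_j+\nu(p_j-S^{-1}p_{j-1})$. By \eqref{A}, $\|Y_j'\|_{\mathrm u}\le C$. By \eqref{kin}, $|\int_x^{x+1}\int_y^{y+N}Y_j|\le C$ for every $x$. Hence $\|Y_j\|_\infty\le C$, and so $\|W\|_{\mathrm u}\le C$. Then \eqref{kin} bounds $\|p'\|_{\mathrm u}$, which together with the bound on $\|p\|_{\mathrm u}$ controls $\|p\|_\infty$. Finally, the definition of $Y_j$ bounds $\|W\|_\infty$.
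\end{proof}

We will repeatedly use the following consequence. Consider a sequence of solutions with $\nu_n\to\nu$ in $[0,\nu_1]$, whose forcing terms $h_ng_n$ tend to zero locally uniformly. By \eqref{kin} and \eqref{A}, the derivatives $p'$ and $W'$ are locally uniformly bounded. After we subtract constants from $U$, a subsequence converges in $C^1_{\rm loc}$, and then by \eqref{A} in $C^2_{\rm loc}$. The limit is a solution with viscosity $\nu$ and $h=0$. The same argument applies if the forces converge locally uniformly and share a minorant $\Phi$. We refer to this as \emph{compactness}.

\begin{lemma}\label{sign}
Every solution with $0<\nu\le\nu_1$ and $h=0$ has $E\le0$ on $\R$.
\end{lemma}

\begin{proof}
The function $E$ is bounded, so \eqref{Eprime} shows that it is nondecreasing and that $p'\in L^2$. By compactness, a sequence of translates $U(\cdot+x_n)$ with $x_n\to+\infty$ converges, modulo constants, to a solution with constant $p$. Then \eqref{Econst} gives $E(+\infty)\le0$.
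\end{proof}

\section{Analysis near the Rest State}\label{sec:rest}

\subsection{Positivity of the energy flux on linear waves}
Set $z:=(K^{1/2}p,\,cM^{1/2}W)$ and $y:=\sigma-Kp$. Equations \eqref{kin} and \eqref{A} become
\begin{equation}\label{zeq}
cz'-iHz=(0,M^{-1/2}By),\qquad H:=\begin{bmatrix}0&i\Theta^*\\-i\Theta&0\end{bmatrix}.
\end{equation}
The symbol $H(k)$ is Hermitian and periodic in $k$, and its eigenvalues are $\pm\omega_n(k)$. Since $B'(k)=iT(k)$, we have
\begin{equation}\label{Hprime}
\langle H'(k)z,z\rangle=2c\re\langle T(k)Kp,W\rangle .
\end{equation}
Now treat $p$ and $W$ as independent functions. The quadratic part of $\int E$ is
\[
Q[z]:=\sum_j\int\Big(\frac{c^2m_j}2W_j^2+\frac{\kappa_j}2p_j^2-\kappa_jp_j\,SW_{j+1}\Big),
\]
and by \eqref{Hprime} this form has the symbol $Q(k)=\frac12\big(I-c^{-1}H'(k)\big)$.

By first-order perturbation theory \cite[Ch.~II]{Kat}, the eigenvalues of the compression of $H'(k)$ to an eigenspace of $H(k)$ are one-sided derivatives of the eigenvalues $\pm\omega_n$. Therefore
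\begin{equation}\label{group}
|\langle H'(k)z,z\rangle|\le c_*|z|^2\qquad\text{for every eigenvector $z$ of $H(k)$}.
\end{equation}

\begin{lemma}\label{mourre}
If $c>c_*$, there are $\gamma,C>0$ such that, for all $z\in H^1(\R,\R^{2N})$,
\[
\gamma\|z\|^2\le Q[z]+C\|cz'-iHz\|^2.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, it suffices to prove the corresponding inequality for the symbols, uniformly in $k\in\R$. If that fails, there are $k_n\in\R$ and unit vectors $z_n$ with
\[
\langle Q(k_n)z_n,z_n\rangle+n|(ck_n-H(k_n))z_n|^2\le1/n.
\]
Since $Q(k)$ and $H(k)$ are bounded, $(ck_n-H(k_n))z_n\to0$ and $k_n$ is bounded. A subsequence converges to a pair $(k,z)$, where $z$ is a unit eigenvector of $H(k)$ and $\langle Q(k)z,z\rangle\le0$. But \eqref{group} gives $\langle Q(k)z,z\rangle\ge\frac12(1-c_*/c)>0$.
\end{proof}

\subsection{Decay without loss as $\nu\to0$}

\begin{proposition}\label{decay}
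There are $\delta,\lambda,C>0$ and $\nu_0\in(0,\nu_1]$ with the following property. Consider a solution with $h=0$, $0\le\nu\le\nu_0$ and $E\le0$ on $\R$. If $|p|\le\delta$ on $[0,\infty)$, or on $(-\infty,0]$, then on that half-line
\[
|p(x)|+|W(x)|\le Ce^{-\lambda|x|}.
\]
\end{proposition}

\begin{proof}
We treat $[0,\infty)$; for the other half-line one reflects the weight. Let $\varepsilon,\eta\in(0,1)$ be small. Choose $\delta$ such that $|F_j(r)-\kappa_jr|\le\eta|r|$ for $|r|\le\delta$. For $R>0$, put
\[
\psi(x):=\min\{e^{\varepsilon x},e^{\varepsilon(2R-x)}\},\qquad Z:=\|\psi z\|<\infty.
\]
Then $|\psi'|\le\varepsilon\psi$, and $\psi(x+d)=(1+O(\varepsilon))\psi(x)$ for $|d|\le1$. The constants below do not depend on $\varepsilon$, $\eta$ or $R$.

Recall that $y=F(p)-Kp-\nu p'$. We use the smallness of $p$ for $x\ge0$, Proposition \ref{bound} for $x<0$, and \eqref{kin} for the viscous term. This gives
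\[
\|\psi y\|\le C(\eta+\nu)Z+C\varepsilon^{-1/2}.
\]
Commuting $\psi$ through \eqref{zeq}, we obtain
\[
\|c(\psi z)'-iH(\psi z)\|\le C\varepsilon Z+C\|\psi y\|.
\]
In $\int\psi^2E$, the product $\sigma_j(x)W_{j+1}(x+1)$ carries the weight $\int_x^{x+1}\psi^2=(1+O(\varepsilon))\psi(x)\psi(x+1)$. Also $|V_j(p_j)-\frac12\kappa_jp_j^2|\le\eta p_j^2$ for $x\ge0$. Hence
\[
\Big|Q[\psi z]-\int\psi^2E\Big|\le C(\varepsilon+\eta)Z^2+CZ\|\psi y\|+C\varepsilon^{-1}.
\]
Apply Lemma \ref{mourre} to $\psi z$ and use $E\le0$. We find
\[
\gamma Z^2\le C(\varepsilon+\eta+\nu)Z^2+C\varepsilon^{-1/2}Z+C\varepsilon^{-1}.
\]
Fix $\varepsilon$, $\eta$ and $\nu_0$ so that the first term on the right is at most $\gamma Z^2/2$. Then $Z$ is bounded independently of $R$, and letting $R\to\infty$ bounds $\int e^{2\varepsilon x}|z|^2$. Since $z$ is uniformly Lipschitz, the pointwise estimate follows with $\lambda=2\varepsilon/3$.
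\end{proof}

\section{The Fixed Point Problem}\label{sec:fixed}

We now prove Theorem \ref{main}, with $\delta$ and $\nu_0$ from Proposition \ref{decay}. We use the inequality $c>c_s$, which follows from Section \ref{sec:sound}.

\subsection{The periodic linear problem}
Fix $\nu\in(0,\nu_0]$ and $L\ge10$. Let $X_L$ be the space of continuous $L$-periodic functions with values in $\R^N$.

\begin{lemma}\label{linear}
For each $y\in X_L$, the system \eqref{A}--\eqref{B} with $\sigma=Kp-\nu p'+y$ has a solution for which $p$ and $W$ are $L$-periodic. It is unique up to adding a common constant to the $U_j$. The linear map $\mathcal R\colon y\mapsto p$ is compact on $X_L$.
\end{lemma}

\begin{proof}
Periodicity of $p$ and $W$ means that $U_j(x)=\ell x+\tilde U_j(x)$, with $\ell\in\R$ and $\tilde U$ periodic. For a frequency $k\in(2\pi/L)\Z\setminus\{0\}$, let $\hat U$ be the Fourier coefficient of $\tilde U$. Then $\hat p=-B(k)^*\hat U$, and \eqref{A} reads
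\[
\big(c^2k^2M-B(k)(K-i\nu k)B(k)^*\big)\hat U=-B(k)\hat y.
\]
Suppose that the left side vanishes. The imaginary part of its inner product with $\hat U$ gives $B(k)^*\hat U=0$, and then $\hat U=0$. So the matrix is invertible, and its inverse is $O(k^{-2})$. At these frequencies \eqref{B} follows from \eqref{A}.

At $k=0$, the equations are
\[
\kappa_j\hat p_j+\hat y_j=c^2\bar m\ell\quad\text{for all }j,\qquad \ell=\frac1N\sum_j\hat p_j.
\]
They reduce to $(c^2/c_s^2-1)\ell=N^{-1}\sum_j\hat y_j/\kappa_j$, so they determine $\ell$ and $\hat p$. The relations $\hat p_j=\ell+\hat U_{j+1}-\hat U_j$ then determine $\hat U$ up to a common constant.

Thus $\mathcal R$ is bounded from $X_L$ to the periodic space $H^2$, and hence compact on $X_L$. Since $\sigma$ is continuous, $U\in C^2$.
\end{proof}

\subsection{The degree argument}
Choose an $L$-periodic $g$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes on $[1,L-1]$. The periodic solutions of \eqref{A}--\eqref{B} correspond to the fixed points of the compact map
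\[
\mathcal N_h(p):=\mathcal R\big(F(p)-Kp+hg\,(1,\dots,1)\big).
\]
Consider the bounded open set
\[
\Omega:=\Big\{p\in X_L:\ \|p\|_\infty<C_0+1,\ \ \max_{[L/4,\,3L/4]}|p|<\delta\Big\}.
\]

Let $h=0$. Since $E$ is periodic, \eqref{Eprime} shows that every fixed point is constant. If such a fixed point lies in $\overline\Omega$, then $|p|\le\delta$ everywhere and $E\le0$ by \eqref{Econst}. Proposition \ref{decay} forces $p=0$. Moreover, $\mathcal N_0(p)=o(\|p\|_\infty)$ as $p\to0$. Therefore the Leray-Schauder degree is
\[
\deg(I-\mathcal N_0,\Omega,0)=1.
\]
For $h>C_0$ there are no fixed points at all, by Proposition \ref{bound}. By homotopy invariance, there is a fixed point on $\partial\Omega$ for some $h\in(0,C_0]$. It satisfies $\|p\|_\infty\le C_0$, and so
\begin{equation}\label{window}
\max_{[L/4,\,3L/4]}|p|=\delta.
\end{equation}

\subsection{The limits $L\to\infty$ and $\nu\to0$}
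Translate a point where the maximum \eqref{window} is attained to $x=0$. Then $|p(0)|=\delta$, and the forcing vanishes for $|x|\le L/4-1$. Also $|p|\le\delta$ on at least one of the intervals $[0,L/4]$ and $[-L/4,0]$.

Let $L\to\infty$ with $\nu$ fixed. By compactness, we obtain a solution with $h=0$ and $|p(0)|=\delta$, such that $|p|\le\delta$ on $[0,\infty)$ or on $(-\infty,0]$. By Lemma \ref{sign}, it has $E\le0$. So Proposition \ref{decay} applies on that half-line.

The half-line cannot be $(-\infty,0]$. If it were, then $E(-\infty)=0$. As $E$ is nondecreasing and nonpositive, it would vanish identically. Then \eqref{Eprime} would make $p$ constant, hence zero, which contradicts $|p(0)|=\delta$.

For each $\nu\in(0,\nu_0]$ we have therefore found a solution with $h=0$ such that
\begin{equation}\label{final}
|p(0)|=\delta,\qquad |p(x)|+|W(x)|\le Ce^{-\lambda x}\quad\text{for }x\ge0.
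\end{equation}
The constants do not depend on $\nu$. Letting $\nu\to0$ and using compactness once more, we obtain a bounded traveling wave of \eqref{newton} that satisfies \eqref{final}. This proves part (i).

\subsection{The wake}
A bounded traveling wave that is at rest ahead satisfies \eqref{B}, and \eqref{Eprime} gives $E\equiv0$. Apply Proposition \ref{decay} to translates of the wave. It shows that the wave decays exponentially at $+\infty$, and also at $-\infty$ if $\limsup_{x\to-\infty}|p|<\delta$. This proves part (ii).

For part (iii), put $I_j(x):=\int_x^\infty F_j(p_j)$ and $d(x):=\int_x^\infty W_1$. All the differences $U_j-U_1$ are bounded. Integrating \eqref{A}, \eqref{B} and the second identity of \eqref{kin} over $[x,\infty)$, we find, as $x\to-\infty$,
\[
I_j-I_{j-1}=O(1),\qquad I_j=c^2\bar m\,d+O(1),\qquad \sum_j\int_x^\infty p_j=Nd+O(1).
\]
Consequently,
\[
\sum_j\frac1{\kappa_j}\int_x^\infty\big(F_j(p_j)-\kappa_jp_j\big)=N\Big(\frac{c^2}{c_s^2}-1\Big)d(x)+O(1).
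\]
In a front, $p$ is bounded and Lipschitz with $\limsup_{x\to-\infty}|p|\ge\delta$, so the left side tends to $+\infty$. Hence $d(x)\to+\infty$, and $U_j(x)\to-\infty$ as $x\to-\infty$. This completes the proof of Theorem \ref{main}. \qed

\section{Verification of the Hypotheses}\label{sec:verify}

\subsection{The speed of sound}\label{sec:sound}
The vector $z$ with $W_j=1$ and $\kappa_jp_j=c\,c_s\bar m$ lies in the kernel of $H(0)$. By \eqref{Hprime}, it satisfies $\langle H'(0)z,z\rangle=c_s|z|^2$. So \eqref{group} gives $c_s\le c_*$. For $N=1$ we have $\omega_1(k)=2c_s|\sin(k/2)|$, and equality holds. Equality for $N=2$ is proved in Appendix \ref{app:speed}.

\subsection{Verification of Hypothesis \ref{H3}}
In both cases of Proposition \ref{verify}, we have $F_j(r)\ge\kappa_jr$ on $\R$. Convexity also gives $V_j(r)\le\frac12rF_j(r)$ for $r\ge0$. It therefore suffices to show that a nonzero Hugoniot state has positive entries.

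Let $f:=c^2\bar m\bar p$ be the common value of the forces. From $p_j\le f/\kappa_j$ we get $f\le(c^2/c_s^2)f$, so $f\ge0$. If $f=0$, then $p_j\le0$ and $\bar p=0$, whence $p=0$. So let $f>0$.

In case (a), $F_j(p_j)>0$ forces $p_j>0$. In case (b), suppose for instance that $p_1\le0$. Since $F(p_1)>0$, we have $p_1<-1$. Since $\bar p>0$, we have $p_2>-p_1>1$. But then $F(p_2)=p_2+p_2^2>p_1+p_1^2=F(p_1)$, a contradiction. This proves Proposition \ref{verify}. \qed

\begin{remark}\label{LJ}
Part (i) of Theorem \ref{main} also holds, for $c>c_*$, for the Lennard-Jones forces
\[
F_j(r)=b_j\big[(1-r/\rho_j)^{-13}-(1-r/\rho_j)^{-7}\big],\qquad r<\rho_j,
\]
where $b_j,\rho_j>0$. To see this, continue $F_j$ beyond $\rho_j-\eta$ by its quadratic Taylor polynomial at that point. The new forces fall under case (a), and they have a minorant $\Phi$ independent of $\eta$. For the resulting waves, Proposition \ref{bound} bounds $\|p\|_\infty$, $\|p'\|_\infty$ and $\|F(p)\|_{\mathrm u}$ independently of $\eta$. Every unit interval then contains a point where $F_j(p_j)$, and hence $V_j(p_j)$, is bounded. As $\|(V_j(p_j))'\|_{\mathrm u}\le C$, we get $V_j(p_j)\le C$ everywhere. The original potential blows up at $\rho_j$, so $p_j<\rho_j-\eta$ once $\eta$ is small.
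\end{remark}

\subsection{Granular chains}
We prove Theorem \ref{hertz}. For $0\le\kappa\le1$, let $F_j^\kappa(r):=F_j(r)+\kappa\max\{r,-1\}$. These forces share a minorant $\Phi$. For small $\kappa>0$ they satisfy all three hypotheses, by case (a) and because $c_*=O(\sqrt\kappa)$.

We claim that Proposition \ref{decay} holds for $F^\kappa$ with constants independent of $\kappa\in[0,\kappa_0]$, for some $\kappa_0>0$. The potentials $V_j^\kappa$ are nonnegative. For $|r|\le\delta\le1$ they satisfy
\[
F_j^\kappa(r)^2\le\eta V_j^\kappa(r),\qquad \eta:=C(\delta^{s-1}+\kappa).
\]
Use the weight $\psi$ from the proof of Proposition \ref{decay} with $\varepsilon=1$, and put
\[
Z^2:=\sum_j\int\psi^2\Big(\frac{c^2m_j}2W_j^2+V_j^\kappa(p_j)\Big).
\]
The inequality $\int\psi^2E\le0$ gives
\[
Z^2\le C\|\psi\sigma\|\,\|\psi W\|\le C(\sqrt\eta+\nu)Z^2+CZ.
\]
So $Z\le C$ when $\delta$, $\kappa_0$ and $\nu_0$ are small. As before, $W$ decays exponentially on the half-line. By \eqref{kin}, $p$ converges exponentially to a vector $p^\infty$ with $\sum_jp_j^\infty=0$. The bound on $Z$ gives $V_j^\kappa(p_j^\infty)=0$, so $p_j^\infty\le0$ for all $j$. Hence $p^\infty=0$, and the claim follows.

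For each small $\kappa>0$, Section \ref{sec:fixed} now yields a wave that satisfies \eqref{final}, with constants independent of $\kappa$. Letting $\kappa\to0$ proves part (i). Part (ii) follows from the claim with $\kappa=0$. \qed

\section{Fronts in Generic Diatomic Lattices}\label{sec:generic}

By Theorem \ref{main} and Proposition \ref{verify}, Theorem \ref{generic} follows once we exclude exponentially localized solitary waves. The idea is to alter the force at very small amplitudes. This acts on the two tails of a solitary wave, and we show that their effects on the ripple cannot cancel.

\subsection{The constant-coefficient operator}
After relabeling and rescaling time, we may take $m_1=1$ and $m_2=1/w$ with $w>1$. Write $F(r)=r+n(r)$, where $n(r)=r^2+G(r)\ge r^2/2$. The profile $p$ of a traveling wave solves
\begin{equation}\label{strain}
c^2p''+\D F(p)=0,\qquad
\D:=\begin{bmatrix}1+w&-(wS+S^{-1})\\-(S+wS^{-1})&1+w\end{bmatrix}.
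\end{equation}
The operator $\Lambda:=c^2\partial_x^2+\D$ is formally symmetric. Let $\Lambda(k)$ be its symbol, and put $\Delta(k):=\det\Lambda(k)$. The next lemma is proved in the appendix.

\begin{lemma}\label{symbol}
Let $c>c_s$. There are $k_c>0$, $q_1>q>0$ and $\vartheta,\beta\in\R$ with the following properties.
\begin{enumerate}
\item[(i)] The zeros of $\Delta$ in $|\im k|\le q_1$ are a double zero at $0$ and simple zeros at $\pm k_c$ and $\pm iq$.
\item[(ii)] The kernel of $\Lambda(k_c)$ is spanned by $\mathbf e:=(-e^{i\vartheta},1)$, and $\langle\Lambda'(k_c)\mathbf e,\mathbf e\rangle\neq0$.
\item[(iii)] Both columns of the adjugate of $\Lambda(iq)$ are positive multiples of $(e^{-\beta},1)$, and $\partial_y[\Delta(iy)]<0$ at $y=q$.
\item[(iv)] $0<\vartheta-\beta k_c/q<2\pi$.
\end{enumerate}
\end{lemma}

We use the following standard consequence of Plancherel's theorem and the residue theorem; compare \cite{MP}. Let $b_1<b_2$, and suppose that $\Delta$ has no zeros on the lines $\im k=b_1$ and $\im k=b_2$. If $e^{b_1x}f$ and $e^{b_2x}f$ lie in $L^2$, then for $l=1,2$ the equation $\Lambda v=f$ has a unique solution $v_l$ with $e^{b_lx}v_l\in H^2$. With $\hat f(k):=\int e^{-ikx}f\,dx$, the two solutions are related by
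\begin{equation}\label{residue}
v_1-v_2=i\sum_{b_1<\im k<b_2}\operatorname{Res}\big(e^{ikx}\Lambda(k)^{-1}\hat f(k)\big).
\end{equation}
Each residue solves $\Lambda v=0$.

\begin{lemma}\label{tails}
Every nonzero exponentially localized solution of \eqref{strain} satisfies $e^{q|x|}p_j(x)\to A_j^\pm>0$ as $x\to\pm\infty$. Moreover, $A_1^+=e^{-\beta}A_2^+$.
\end{lemma}

\begin{proof}
We have $\Lambda p=-\D n(p)$ and $n(p)=O(|p|^2)$. By \eqref{residue}, we may repeatedly double the decay rate of $p$ at $+\infty$ as long as it stays below $q$. One more application moves the contour past the pole at $iq$. This gives $p=A^+e^{-qx}+o(e^{-qx})$, where
\[
A^+=\frac{c^2q^2}{-\partial_y[\Delta(iy)]_{y=q}}\ \operatorname{adj}\Lambda(iq)\int e^{qx}n(p)\,dx .
\]
The integral is a nonzero vector with nonnegative entries, so Lemma \ref{symbol}(iii) gives the claim at $+\infty$. For $-\infty$, use the symmetry $(p_1,p_2)(x)\mapsto(p_2,p_1)(-x)$ of \eqref{strain}.
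\end{proof}

\subsection{Jost solutions of the linearization}
Put $\varepsilon:=q/4$ and $X^s:=\{v:\cosh(\varepsilon x)v\in H^s(\R,\R^2)\}$. Every solution in Lemma \ref{tails} belongs to $X^2$. Fix one of them, and let
\[
\mathcal L:=c^2\partial_x^2+\D F'(p)\colon X^2\to X^0,\qquad \mathcal L^*=c^2\partial_x^2+F'(p)\D.
\]
Here $F'(p)$ is a diagonal matrix.

By \eqref{residue}, the operator $\Lambda\colon X^2\to X^0$ is injective, and its range is closed with finite codimension. The range is annihilated by the space $\mathcal A$ of affine solutions of $\Lambda\zeta=0$, and also by the two-dimensional space of oscillations $\re(\alpha\mathbf e\,e^{ik_cx})$, $\alpha\in\C$. Since $\mathcal L-\Lambda$ is compact, $\mathcal L$ is Fredholm. Its cokernel
\[
\mathcal Z:=\{\zeta:\ \operatorname{sech}(\varepsilon x)\zeta\in H^2,\ \mathcal L^*\zeta=0\}
\]
therefore satisfies
\begin{equation}\label{dim}
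\dim\mathcal Z\ge\dim\ker\mathcal L+\dim\mathcal A+2.
\end{equation}

Let $\zeta\in\mathcal Z$. Then $\Lambda\zeta=-n'(p)\D\zeta\in X^0$. Cut $\zeta$ off to either half-line and apply \eqref{residue} with $b_1=-\varepsilon$ and $b_2=\varepsilon$. Near $\pm\infty$, we find that $\zeta$ is the sum of an $X^2$ function and a solution $\zeta^\pm$ of $\Lambda\zeta^\pm=0$. The latter is an element of $\mathcal A$ plus an oscillation. Since $\D$ vanishes on $\mathcal A$, the function $\xi:=\D\zeta$ satisfies
\begin{equation}\label{jost}
\mathcal L\xi=0,\qquad \xi=\xi^\pm+O(e^{-\varepsilon|x|})\ \text{ as }x\to\pm\infty,\qquad \xi^\pm=\re(\alpha^\pm\mathbf e\,e^{ik_cx}),
\end{equation}
for some $\alpha^\pm\in\C$.

\begin{lemma}\label{wronskian}
The real linear map $\mathcal Z\to\C^2$, $\zeta\mapsto(\alpha^+,\alpha^-)$, has rank at least two. For any $\zeta_1,\zeta_2\in\mathcal Z$,
\begin{equation}\label{wr}
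\im\big(\overline{\alpha_1^+}\,\alpha_2^+\big)=\im\big(\overline{\alpha_1^-}\,\alpha_2^-\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\zeta\in\mathcal Z$ and $\D\zeta=0$, then $\zeta''=0$, so $\zeta\in\mathcal A$. If $\alpha^+=\alpha^-=0$, then $\xi\in X^2$, so $\xi\in\ker\mathcal L$. The rank is thus at least two by \eqref{dim}.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For solutions $v_1,v_2$ of $\Lambda v=0$, define $\mathcal W(v_1,v_2):=\int\overline{v_1}\cdot[\Lambda,\chi]v_2$. This value does not change if we add a compactly supported function to $\chi$. So $\mathcal W$ is invariant under simultaneous translations, and it vanishes on pairs with different frequencies. For $\phi:=\mathbf e\,e^{ik_cx}$, a direct computation gives
\[
\mathcal W(\phi,\phi)=i\langle\Lambda'(k_c)\mathbf e,\mathbf e\rangle\ne0 .
\]
The oscillatory part of $\zeta_2^\pm$ is $\xi_2^\pm/(ck_c)^2$. Hence $\mathcal W(\xi_1^\pm,\zeta_2^\pm)$ is a fixed nonzero multiple of $\im(\overline{\alpha_1^\pm}\alpha_2^\pm)$.

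Now put $\chi_R(x):=\chi(x-R)-\chi(x+R)$. Since $\mathcal L\xi_1=0$ and $\mathcal L^*\zeta_2=0$, we have $\int\xi_1\cdot[\mathcal L^*,\chi_R]\zeta_2=0$. As $R\to\infty$, this integral tends to $\mathcal W(\xi_1^+,\zeta_2^+)-\mathcal W(\xi_1^-,\zeta_2^-)$. This proves \eqref{wr}.
\end{proof}

\subsection{Perturbing the force}
Choose a smooth function $G_*\ge0$, supported in a subinterval of $(0,1)$ so short that
\[
g_*:=\int G_*(e^{-qy})e^{ik_cy}\,dy\neq0.
\]
For $l\ge1$, put $x_l:=l\pi/(2k_c)$ and $G_l(r):=\tau_lG_*(e^{qx_l}r)$. Here $\tau_l>0$ is chosen so that $\|G_l\|_{C^l}\le2^{-l}$. These functions do not depend on $G$ or $p$.

\begin{lemma}\label{key}
For some $l$, the function $\D G_l(p)$ is not in the range of $\mathcal L$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then, for every $\zeta\in\mathcal Z$ and every $l$,
\begin{equation}\label{pair}
\sum_j\int G_*(e^{qx_l}p_j)\,\xi_j\,dx=0.
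\end{equation}
The integrand tends to zero boundedly on compact sets as $l\to\infty$. So only the tails contribute in the limit.

In the two tails, substitute $x=\pm(x_l+y)$. By Lemma \ref{tails}, $G_*(e^{qx_l}p_j)$ converges to $G_*(A_j^\pm e^{-qy})$, with support in a fixed bounded $y$-interval. By \eqref{jost} and $e^{ik_cx_l}=i^l$, the left side of \eqref{pair} equals
\[
\re\Big[i^l g_*\big(\alpha^+\Gamma^++\overline{\alpha^-}\,\Gamma^-\big)\Big]+o(1),
\]
where
\[
\Gamma^+:=\sum_j\mathbf e_j(A_j^+)^{ik_c/q},\qquad \Gamma^-:=\sum_j\overline{\mathbf e_j}\,(A_j^-)^{ik_c/q}.
\]
Therefore $\alpha^+\Gamma^++\overline{\alpha^-}\,\Gamma^-=0$ for every $\zeta\in\mathcal Z$. By Lemma \ref{symbol}(iv),
\[
\Gamma^+=(A_2^+)^{ik_c/q}\big(1-e^{i(\vartheta-\beta k_c/q)}\big)\ne0.
\]
So $\alpha^+=-(\Gamma^-/\Gamma^+)\,\overline{\alpha^-}$, and hence
\[
\im\big(\overline{\alpha_1^+}\alpha_2^+\big)=-|\Gamma^-/\Gamma^+|^2\,\im\big(\overline{\alpha_1^-}\alpha_2^-\big).
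\]
Comparing this with \eqref{wr}, we see that $\im(\overline{\alpha_1^-}\alpha_2^-)=0$ for all $\zeta_1$ and $\zeta_2$. Thus $\alpha^-$ ranges over at most a real line, and it determines $\alpha^+$. This contradicts the rank statement in Lemma \ref{wronskian}.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}
We use Smale's theorem \cite{Sma}: the critical values of a $C^\infty$ Fredholm map between separable Banach manifolds form a meager set.

Fix $m\neq1$, $c>c_s$ and $G\in\U$. For $a$ in a small ball of $\ell^2$, the function $G+\sum_la_lG_l$ lies in $\U$ and depends continuously on $a$. Let $\F(p,a)\in X^0$ be the left side of \eqref{strain} for this perturbed force. The map $\F$ is smooth for $p\in X^2\setminus\{0\}$. At each zero of $\F$, the range of $D\F$ contains that of $\mathcal L$, so it is closed and has finite codimension. Let $\mathcal S_d$ be the set of zeros at which this codimension is $d$.

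Take a point of $\mathcal S_d$, and let $\Pi$ be the orthogonal projection onto the range of $D\F$ there. Near this point $\Pi\F$ is a submersion, and its zero set $\mathcal M$ is a smooth manifold. At any nearby point of $\mathcal S_d$, the projection $\Pi$ maps the range of $D\F$ onto the range of $\Pi$. Both ranges have codimension $d$, so $\Pi$ is injective on the former. The tangent space of $\mathcal M$ at such a point is therefore $\ker D\F$.

The map $\mathcal M\to\ell^2$, $(p,a)\mapsto a$, is smooth and Fredholm. By Lemma \ref{key}, its derivative is not onto at these points of $\mathcal S_d$. So their images form a meager set. Countably many such neighborhoods cover all the sets $\mathcal S_d$. Hence, for a residual set of small $a$, equation \eqref{strain} has no nonzero exponentially localized solution. The perturbations with this property are thus dense in $\U$.

Finally, let $\Sigma_l$ be the set of triples $(m,c,G)$ for which \eqref{strain} has a solution with $\|p\|_\infty\ge1/l$ and $|p(x)|\le le^{-|x|/l}$. Each $\Sigma_l$ is closed, by the Arzel\`a-Ascoli theorem. By Theorem \ref{main}(ii), the union of these sets contains every triple that admits a solitary wave. We have shown that, for fixed $m\ne1$ and $c>c_s$, the slices of $\Sigma_l$ are nowhere dense in $\U$. This proves part (i).

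For part (ii), intersect the residual sets of part (i) over all rational pairs $(m,c)$. For $G$ in the intersection, each closed set $\{(m,c):(m,c,G)\in\Sigma_l\}$ misses a dense set, and so it is nowhere dense. \qed

\appendix

\section{The Dispersion Relation of Dimers}

\subsection{The largest group velocity}\label{app:speed}
For $N=2$, the trace and determinant of $\Theta(k)\Theta(k)^*$ show that the frequencies solve $\omega^4-\mathsf a\omega^2+\mathsf b\sin^2k=0$, where
\[
\mathsf a:=(\kappa_1+\kappa_2)\Big(\frac1{m_1}+\frac1{m_2}\Big),\qquad \mathsf b:=\frac{4\kappa_1\kappa_2}{m_1m_2}.
\]
Note that $c_s^2=\mathsf b/\mathsf a$ and $\rho:=2\sqrt{\mathsf b}/\mathsf a\le1$. With $\omega=\sqrt{\mathsf a}\sin\varphi$, the dispersion relation becomes
\begin{equation}\label{unif}
\sin2\varphi=\pm\rho\sin k.
\end{equation}
So $\omega_1=\sqrt{\mathsf a}\,|\sin\varphi|$ and $\omega_2=\sqrt{\mathsf a}\cos\varphi$, where $\varphi=\frac12\arcsin(\rho\sin k)$. This $\varphi$ has Lipschitz constant at most $\rho/2$. Hence $c_*\le\sqrt{\mathsf a}\,\rho/2=c_s$.

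\subsection{Proof of parts (i)--(iii) of Lemma \ref{symbol}}
Now $\mathsf a=2(1+w)$, $\mathsf b=4w$ and $\rho<1$. We have
\[
\Delta(k)=c^4k^4-\mathsf ac^2k^2+\mathsf b\sin^2k .
\]
The zero at $k=0$ is double because $c>c_s$. For $k>0$, we have $ck>\omega_1(k)$. The function $ck-\omega_2(k)$ is negative at $0$ and has slope at least $c-c_s$. It thus has exactly one zero $k_c$, which is simple. The eigenvalue $\omega_2^2-c^2k^2$ of $\Lambda(k)$ has nonzero derivative there, which gives the last claim in (ii).

On the imaginary axis,
\[
\frac{\Delta(iy)}{y^2}=\mathsf ac^2+c^4y^2-\mathsf b\,\frac{\sinh^2y}{y^2}.
\]
This is a strictly concave function of $y^2$. It is positive at $0$ and tends to $-\infty$. So it has exactly one zero $y=q>0$, and its derivative there is negative.

Let $k$ be any zero of $\Delta$ with $y:=|\im k|\in(0,q]$. Write $ck=\sqrt{\mathsf a}\sin\varphi$ with $\varphi\in\C$, so that \eqref{unif} holds. A number $\sin\zeta$ lies in the filled ellipse $\mathcal E_y$ with semi-axes $\cosh y$ and $\sinh y$ exactly when $|\im\zeta|\le y$. Define $t$ by $\sinh2t=\rho\sinh y$. Then $\cosh2t\ge\rho\cosh y$, so $\rho\mathcal E_y\subseteq\mathcal E_{2t}$. By \eqref{unif}, $|\im\varphi|\le t$. Therefore
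\[
cy=\sqrt{\mathsf a}\,|\cos\re\varphi|\sinh|\im\varphi|\le\sqrt{\mathsf a}\sinh t=:\varpi.
\]
On the other hand,
\[
\varpi^4+\mathsf a\varpi^2=\mathsf b\sinh^2y\le c^4y^4+\mathsf ac^2y^2,
\]
with equality only if $y=q$. Hence $y=q$ and $|\cos\re\varphi|=1$. Then $k$ is purely imaginary, so $k=\pm iq$. Any horizontal strip contains only finitely many zeros of $\Delta$, and (i) follows.

Put $\theta:=(w-1)/(w+1)\in(0,1)$ and
\[
D(k):=we^{ik}+e^{-ik}=(1+w)(\cos k+i\theta\sin k).
\]
The diagonal entries of $\Lambda(k)$ equal $1+w-c^2k^2$, and the off-diagonal entries are $-D(k)$ and $-D(-k)$. At $k_c$ we have $c^2k_c^2=1+w+|D(k_c)|$. At $iq$ we have $\mu:=1+w+c^2q^2=\sqrt{D(iq)D(-iq)}$, with $D(\pm iq)>0$. So (ii) and (iii) hold with
\[
\vartheta:=\arg D(k_c)=\int_0^{k_c}\frac{\theta\,dk}{\cos^2k+\theta^2\sin^2k},\qquad
\beta:=\log\frac{D(-iq)}{\mu}=\int_0^q\frac{\theta\,dy}{\cosh^2y-\theta^2\sinh^2y}.
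\]

\subsection{Proof of part (iv) of Lemma \ref{symbol}}
The two integrals show that $\vartheta>\theta k_c$ and $\beta<\theta q$. This gives the lower bound.

For the upper bound, note that the continuous argument of $D(k)$ is increasing and equals $k$ at multiples of $\pi/2$. So $\vartheta<k_c+\pi/2$. Next, put $v:=cq/\sqrt{1+w}$. Then
\[
q-\beta=\log\frac{\mu}{w+e^{-2q}}=\log(1+v^2)+\log\frac{1+w}{w+e^{-2q}}\le v+\frac{2q}{1+w},
\]
where we used $1+v^2\le e^v$ and the convexity of the exponential. From $c^2k_c^2\le2(1+w)$ and $c^2>2w/(1+w)$, we get $k_cv/q\le\sqrt2$ and $k_c<1+w$. Altogether,
\[
\vartheta-\frac{\beta k_c}q<\frac\pi2+\frac{k_c}q(q-\beta)<\frac\pi2+\sqrt2+2<2\pi. \qed
\]

\end{document}
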